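\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\DeclareMathOperator{\trace}{trace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rmm}{\mathbb{R}^m}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dimh}{\dim_{\mathcal{H}}}
\newcommand{\dimb}{\overline{\dim}_{\mathcal{B}}}
\newcommand{\cov}{\operatorname{Cov}}

\begin{document}
\sloppy
\title[Dimension of operator-self-similar Gaussian random fields]{A short proof of the Hausdorff dimension formulas for operator-self-similar Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
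Let $X$ be a proper Gaussian random field from $\rd$ to $\rmm$ with stationary increments such that $X(c^E\,\cdot)$ and $c^DX(\cdot)$ have the same law for every $c>0$. S\"onmez expressed the Hausdorff dimensions of the range and the graph of $X$ over $[0,1]^d$ through the real parts of the eigenvalues of $E$ and $D$. We give a short, self-contained proof that treats both sets at once. For the lower bound, the Riesz kernel is dominated by a product of one-dimensional kernels, and the energy estimate becomes a geometric series. The upper bound is a first-moment count of cubes and needs no sharp modulus of continuity. The box dimensions are obtained at the same time.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\in\rr^{d\times d}$ and $D\in\rr^{m\times m}$ be matrices whose eigenvalues lie in the open right half-plane. Following Li and Xiao \cite{LiXiao}, we call an $\rmm$-valued random field $\{X(t):t\in\rd\}$ \emph{$(E,D)$-operator-self-similar} when
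\begin{equation}\label{OSS}
\{X(c^Et):t\in\rd\}\stackrel{\rm d}{=}\{c^DX(t):t\in\rd\}\qquad\text{for every }c>0 .
\end{equation}
Here $c^E=\exp(E\log c)$, and the two sides are compared through their finite-dimensional distributions.

For Gaussian fields with stationary increments, the dimensions of the sample paths were first found in special cases. Mason and Xiao \cite{MasonXiao} treated operator-fractional Brownian motion, for which $E$ is the identity, building on the study of Gaussian vector fields in \cite{Xiao}. Bierm\'e, Meerschaert and Scheffler \cite{BMS} treated operator scaling fields, for which $m=1$. The general problem was posed in \cite{LiXiao} and solved by S\"onmez \cite[Theorem 4.1]{Soenmez1}, whose result is Theorem \ref{main} below. His upper bounds come from a modulus of continuity for each component of $X$, expressed in polar coordinates with respect to $E$ and based on \cite{MasonXiao,LiWangXiao}. His lower bounds come from two separate energy estimates. Each integrates out one variable at a time, in several cases, using integral inequalities adapted from \cite{AyacheXiao}. The extension to harmonizable stable fields in \cite{Soenmez2} relies on the same integrals.

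The closest work to ours is that of Kern and S\"onmez \cite{KernSoenmez}, who obtain the lower bounds more economically and for more general fields. They express both dimensions through Falconer's singular value function \cite{Falconer88}, applied to the scalings generated by $D$ and by $E\oplus D$. For the graph they invoke a theorem of U.~Z\"ahle \cite{Zaehle} on Palm distributed self-affine random measures. For the range they give a separate argument \cite[Theorem 3.6]{KernSoenmez}, which splits the energy integral into rescaled copies of one shell and compares each term with the singular value function. The matching upper bounds still have to be taken from \cite{Soenmez1}.

Our purpose is to prove the whole theorem by one elementary argument. We regard the graph as the range of $t\mapsto(t,X(t))$, so that there is only one dimension to compute. The main tool for the lower bound is the inequality
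\begin{equation}\label{idea}
|z|^{-(\theta_1+\dots+\theta_n)}\le |z_1|^{-\theta_1}\cdots|z_n|^{-\theta_n},\qquad z\in\rn,\quad \theta_i\ge0 .
\end{equation}
In Jordan coordinates each factor on the right has its own scaling rate, and it is locally integrable when $\theta_i<1$. Finiteness of the energy therefore follows from a single linear inequality for the weights $\theta_i$. This replaces the iterated integrals of \cite{Soenmez1}, as well as the singular value function and Z\"ahle's theorem in \cite{KernSoenmez}. For the upper bound we tile the parameter cube so that the field on each tile is an exact rescaled copy of the field on the cube. Then one finite moment of $\max|X|$ suffices, and neither polar coordinates nor a sharp modulus of continuity are needed. The only results quoted from probability and fractal geometry are the criteria of Kolmogorov and Frostman.

Several ingredients are borrowed. The matrix $E\oplus D$ and the use of shells appear in \cite{Zaehle,KernSoenmez}. An estimate like Lemma \ref{jordan} is \cite[Corollary 2.2]{Soenmez2}. Cutting an elongated box into cubes is the usual covering of \cite{Falconer88,Xiao,Soenmez1}, and moments of the supremum were used to cover self-similar paths in \cite{Kono,LinXiao}. Sharing an exponent among coordinates, as in \eqref{idea}, is also a familiar device, for instance in estimates of local times \cite{AWX}. Our contribution is the way these are combined.

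Section 2 fixes the hypotheses and puts the range and the graph in a common form. Section 3 contains two deterministic lemmas. The theorem is stated and proved in Section 4.

\section{Setting and graph representation}

Let $a_1<\dots<a_p$ be the distinct real parts of the eigenvalues of $E$, with multiplicities $\mu_1,\dots,\mu_p$. (In \cite{Soenmez1}, $\mu_j$ is written $\dim W_j$.) Let $\lambda_1\le\dots\le\lambda_m$ be the real parts of the eigenvalues of $D$, repeated according to multiplicity. As in \cite{Soenmez1}, we assume
\begin{equation}\label{realparts}
0<\lambda_1\le\dots\le\lambda_m<1<a_1<\dots<a_p .
\end{equation}
We write
\[
q=\trace E=\sum_{j=1}^p a_j\mu_j,\qquad \Lambda=\sum_{i=1}^m\lambda_i,\qquad K=[0,1]^d .
\]

From now on $X$ is a Gaussian field satisfying \eqref{OSS}. It is \emph{proper}, meaning that $\det\cov X(t)>0$ for $t\ne0$. It has \emph{stationary increments}, meaning that $X(h+\cdot)-X(h)$ has the same finite-dimensional distributions as $X$ for each $h\in\rd$; in particular $X(0)=0$ a.s. The moving average and harmonizable Gaussian fields of \cite[Theorems 2.5 and 2.6]{LiXiao} are the standard examples. We do not assume that $X$ is centered or stochastically continuous.

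To treat the range $X(K)$ and the graph $\Gr X(K)=\{(t,X(t)):t\in K\}$ together, let $(n,Z,B)$ denote either of the triples
\begin{equation}\label{triples}
\begin{aligned}
n&=m, & Z(t)&=TX(t), & B&=TDT^{-1},\\
n&=d+m,\quad & Z(t)&=T\big(t,X(t)\big),\quad & B&=T(E\oplus D)T^{-1}.
\end{aligned}
\end{equation}
In each case the invertible real matrix $T$ is chosen so that $B$ is in real Jordan form with nondecreasing diagonal entries $b_1\le\dots\le b_n$. These entries are the real parts of the eigenvalues of $B$. Since $T$ is bi-Lipschitz, $Z(K)$ has the same Hausdorff and box dimensions as the range in the first case, and as the graph in the second. In both cases
\begin{equation}\label{scaling}
\{Z(h+c^Et)-Z(h):t\in\rd\}\stackrel{\rm d}{=}\{c^BZ(t):t\in\rd\}\qquad(h\in\rd,\ c>0).
\end{equation}

We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The letter $C$ stands for a finite deterministic constant that may change from line to line. It never depends on the scale index $k$.

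\section{Jordan decomposition and dyadic scaling}

The following estimate is all the spectral theory we need.

\begin{lemma}\label{jordan}
Let $B\in\rr^{n\times n}$ be in real Jordan form, with diagonal entries $b_1,\dots,b_n$. For all integers $k\neq0$, all $z\in\rn$ and $1\le i\le n$,
\begin{equation}\label{row}
\big|(2^{kB}z)_i\big|\le C\,|k|^n\,2^{kb_i}\,|z| .
\end{equation}
\end{lemma}

\begin{proof}
The block of $B$ containing the index $i$ equals $b_iI+S+N$, where $S$ is skew-symmetric, $N$ is nilpotent and $SN=NS$. The corresponding block of $2^{kB}$ is $2^{kb_i}2^{kS}2^{kN}$. Here $2^{kS}$ is orthogonal, and $2^{kN}$ is a polynomial in $k$ of degree less than $n$.
\end{proof}

Applied to the Jordan forms of $E$ and $D$, the lemma gives
\begin{equation}\label{contract}
\lim_{k\to\infty}\|2^{-kE}\|=0,\qquad \|2^{-kD}\|\le C\,2^{-k\lambda_1/2}\quad(k\ge1).
\end{equation}
Note also that $\det 2^{-kE}=2^{-kq}$. Put $L=\|2^E\|>1$ and define the compact shell
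\[
A=\{u\in\rd:\sqrt d\le|u|\le L\sqrt d\,\}.
\]

\begin{lemma}\label{dyadic}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $t\in\rd$ with $0<|t|\le\sqrt d$ lies in $2^{-kE}A$ for some integer $k\ge1$.
\item For each integer $k\ge1$, the cube $K$ is covered by at most $C2^{kq}$ of the tiles $2^{-kE}(v+K)$, $v\in\mathbb Z^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{contract}, $|2^{kE}t|\to\infty$. If $k\geq1$ is the first integer with $|2^{kE}t|>\sqrt d$, then $2^{kE}t\in A$.

(ii) The tiles cover $\rd$, have disjoint interiors and have volume $2^{-kq}$. By \eqref{contract}, those that meet $K$ lie in a ball independent of $k$.
\end{proof}

\section{Continuity and Hausdorff dimension}

List the exponents of $E$ in decreasing order by setting $\tilde a_j=a_{p+1-j}$ and $\tilde\mu_j=\mu_{p+1-j}$. Define
\begin{align*}
R_l&=\frac{q+\sum_{i=1}^l(\lambda_l-\lambda_i)}{\lambda_l}, && 1\le l\le m,\\
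G_l&=\sum_{j=1}^l\frac{\tilde a_j}{\tilde a_l}\,\tilde\mu_j+\sum_{j=l+1}^p\tilde\mu_j+\sum_{i=1}^m\Big(1-\frac{\lambda_i}{\tilde a_l}\Big), && 1\le l\le p .
\end{align*}

\begin{theorem}\label{main}
Under the hypotheses of Section 2, the field $X$ has a continuous modification. For this modification, almost surely,
\begin{align}
\dimh X(K)&=\min\{m,R_1,\dots,R_m\}\label{range1}\\
&=\begin{cases}
m&\text{if }\Lambda<q,\\
R_l&\text{if }\sum_{i<l}\lambda_i<q\le\sum_{i\le l}\lambda_i,
\end{cases}\label{range2}\\[4pt]
\dimh\Gr X(K)&=\min\{R_1,\dots,R_m,G_1,\dots,G_p\}\label{graph1}\\
&=\begin{cases}
\dimh X(K)&\text{if }q\le\Lambda,\\
G_l&\text{if }\sum_{j<l}\tilde a_j\tilde\mu_j\le\Lambda<\sum_{j\le l}\tilde a_j\tilde\mu_j .
\end{cases}\label{graph2}
\end{align}
The box dimensions of the two sets exist and have the same values.
\end{theorem}

\begin{remark}
Formulas \eqref{range1}--\eqref{graph2} are (4.1)--(4.4) of \cite{Soenmez1}, where they also refer to the continuous version of the field. Beyond positivity, we use \eqref{realparts} only at the very end, to put the eigenvalues of $E\oplus D$ in order.
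\end{remark}

We quote two classical results.

\smallskip
\noindent\emph{Kolmogorov's criterion} \cite[Theorem I.2.1, applied on each unit cube]{RevuzYor}. Let $Y$ be an $\rmm$-valued field on $\rd$, and let $\nu\ge1$ and $\beta>d$. Suppose that $\EE|Y(t)-Y(t')|^\nu\le C|t-t'|^\beta$ whenever $|t-t'|\le\sqrt d$. Then $Y$ has a continuous modification, which satisfies $\EE\max_{t\in K}|Y(t)-Y(0)|^\nu<\infty$.

\smallskip
\noindent\emph{Frostman's criterion} \cite[Theorem 4.13]{Falconer}. If a compact set in $\rn$ carries a probability measure $\pi$ with $\iint|z-z'|^{-s}\,d\pi(z)\,d\pi(z')<\infty$, then its Hausdorff dimension is at least $s$.

\smallskip
Gaussianity and properness enter only through the next proposition, which concerns the field at unit scale.

\begin{prop}\label{regular}
The field $X$ has a continuous modification. For this modification and either triple in \eqref{triples},
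\begin{equation}\label{moment}
\EE\max_{t\in K}|Z(t)|^n<\infty ,
\end{equation}
and there is $\kappa>0$ such that, for all Borel functions $f:\rn\to[0,\infty]$,
\begin{equation}\label{density}
\int_A\EE f(Z(u))\,du\le C\int_{\rn}f(z)\,e^{-\kappa|z|^2}\,dz .
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma(t)=(\EE|X(t)|^2)^{1/2}$. Stationary increments and \eqref{OSS} give
\[
\sigma(t\pm t')\le\sigma(t)+\sigma(t'),\qquad \sigma(c^Et)\le\|c^D\|\,\sigma(t).
\]
We first check that $\sigma$ is bounded on $A$; this would be immediate if stochastic continuity were assumed. Let $e_1,\dots,e_d$ be the standard basis. By the two inequalities, $\sigma$ is bounded on the image of $[\frac12,2]^d$ under the map $(c_1,\dots,c_d)\mapsto\sum_j(c_j^Ee_j-e_j)$. At $(1,\dots,1)$ this map vanishes and has the invertible derivative $E$, so that image is a neighborhood of $0$. By subadditivity, $\sigma$ is bounded on every bounded set.

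Now let $0<|t|\le\sqrt d$, and write $t=2^{-kE}u$ with $u\in A$ by Lemma \ref{dyadic}(i). Then $1\le|u|\le L^k|t|$. Define $\alpha>0$ by $L^\alpha=2^{\lambda_1/2}$. By \eqref{contract},
\[
\sigma(t)\le\|2^{-kD}\|\,\sigma(u)\le CL^{-k\alpha}\le C|t|^\alpha .
\]
Fix $\nu\ge d+m$ with $\nu\alpha>d$. Since the increments are Gaussian,
\[
\EE|X(t)-X(t')|^\nu\le C\sigma(t-t')^\nu\le C|t-t'|^{\nu\alpha}\qquad\text{for }|t-t'|\le\sqrt d .
\]
Kolmogorov's criterion gives the continuous modification and \eqref{moment}.

As $X$ is continuous in $L^2$, the mean and covariance of $X(u)$ are continuous in $u$. The covariance is invertible on the compact set $A$. Hence the Gaussian density of $X(u)$ is at most $Ce^{-\kappa|x|^2}$, with $C$ and $\kappa>0$ independent of $u\in A$. Because $A$ is bounded, this gives \eqref{density} with $X(u)$, or with $(u,X(u))$, in place of $Z(u)$. Applying $T$ changes only the constants.
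\end{proof}

We work with the continuous modification from here on. The next two lemmas hold for either triple in \eqref{triples}. We write $\dimb$ for the upper box dimension, and set
\[
F(b)=\frac1b\Big(q+\sum_{i=1}^n(b-b_i)^+\Big),\qquad b>0 .
\]

\begin{lemma}\label{upper}
For each $b>0$, almost surely $\dimb Z(K)\le F(b)$.
\end{lemma}

\begin{proof}
Fix $k\ge1$ and a tile $h+2^{-kE}K$ from Lemma \ref{dyadic}(ii). By \eqref{scaling}, the continuous field
\[
Y_h(u)=2^{kB}\big(Z(h+2^{-kE}u)-Z(h)\big)
\]
has the same law as $Z$. Thus $M_h=\max_K|Y_h|$ has the same law as $\max_K|Z|$. The image of the tile under $Z$ is $Z(h)+2^{-kB}Y_h(K)$. By \eqref{row}, it lies in a box with side lengths $Ck^n2^{-kb_i}M_h$, $1\le i\le n$. This box can be covered by at most
\[
\prod_{i=1}^n\big(1+Ck^n2^{k(b-b_i)}M_h\big)\le Ck^{n^2}\,2^{k\sum_i(b-b_i)^+}(1+M_h)^n
\]
cubes of side $2^{-kb}$. Let $N_k$ be the sum of the right-hand sides over the at most $C2^{kq}$ tiles covering $K$. Then $Z(K)$ is covered by at most $N_k$ such cubes, and \eqref{moment} gives
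\[
\EE N_k\le Ck^{n^2}2^{kbF(b)} .
\]
For $s>F(b)$ it follows that $\EE\sum_kN_k2^{-kbs}<\infty$. So almost surely $N_k\le(2^{-kb})^{-s}$ for all large $k$, and $\dimb Z(K)\le s$. Let $s$ decrease to $F(b)$ along a sequence.
\end{proof}

\begin{lemma}\label{lower}
If $\theta_1,\dots,\theta_n\in[0,1]$ and $\sum_i\theta_ib_i\le q$, then almost surely $\dimh Z(K)\ge\sum_i\theta_i$.
\end{lemma}

\begin{proof}
Put $s=\sum_i\theta_i$ and $w=\sum_i\theta_ib_i$. We may assume $s>0$. Multiplying the weights by a sequence of factors increasing to $1$, we may also assume that $w<q$ and that every $\theta_i<1$.

Let $k\ge1$. Applying \eqref{row} to the vector $2^{-kB}z$ gives $|z_i|\le Ck^n2^{kb_i}|2^{-kB}z|$. Raise this to the power $\theta_i$ and multiply over $i$ to obtain
\begin{equation}\label{product}
|2^{-kB}z|^{-s}\le Ck^{n^2}2^{kw}\prod_{i=1}^n|z_i|^{-\theta_i}.
\end{equation}
We now use, in turn, stationary increments, Lemma \ref{dyadic}(i) together with \eqref{scaling}, and finally \eqref{product} together with \eqref{density}:
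\begin{align*}
\EE\int_K\int_K\frac{dt\,dt'}{|Z(t)-Z(t')|^{s}}
&\le\int_{|t|\le\sqrt d}\EE|Z(t)|^{-s}\,dt\\
&\le\sum_{k\ge1}2^{-kq}\int_A\EE|2^{-kB}Z(u)|^{-s}\,du\\
&\le C\sum_{k\ge1}k^{n^2}2^{-k(q-w)}\prod_{i=1}^n\int_{\rr}|x|^{-\theta_i}e^{-\kappa x^2}\,dx .
\end{align*}
The integrals are finite because $\theta_i<1$, and the series converges because $w<q$. Hence, almost surely, Frostman's criterion applies to the image under $Z$ of Lebesgue measure on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{upper}, each of the numbers $n,F(b_1),\dots,F(b_n)$ is almost surely an upper bound for $\dimb Z(K)$. We show that one of them is a lower bound for $\dimh Z(K)$.

If $b_1+\dots+b_n<q$, take all $\theta_i=1$ in Lemma \ref{lower} to get the lower bound $n$. Otherwise let $r$ be the index with
\begin{equation}\label{index}
\sum_{i<r}b_i<q\le\sum_{i\le r}b_i .
\end{equation}
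Take $\theta_i=1$ for $i<r$, $\theta_r=(q-\sum_{i<r}b_i)/b_r$, and $\theta_i=0$ for $i>r$. Then $\sum_i\theta_ib_i=q$, and Lemma \ref{lower} gives the lower bound $r-1+\theta_r=F(b_r)$.

The lower box dimension lies between $\dimh$ and $\dimb$. So all three dimensions of $Z(K)$ are almost surely equal to
\begin{equation}\label{general}
\min\{n,F(b_1),\dots,F(b_n)\}=
\begin{cases}
n&\text{if }b_1+\dots+b_n<q,\\
F(b_r)&\text{if \eqref{index} holds.}
\end{cases}
\end{equation}

It remains to substitute the two lists of exponents. For the range, $n=m$, $b_i=\lambda_i$ and $F(\lambda_l)=R_l$. Thus \eqref{general} is \eqref{range1} and \eqref{range2}.

For the graph, \eqref{realparts} shows that the list $b_1,\dots,b_n$ consists of $\lambda_1,\dots,\lambda_m$ followed by the $a_j$, each repeated $\mu_j$ times. Again $F(\lambda_l)=R_l$, while
\[
F(\tilde a_l)=\frac1{\tilde a_l}\Big(\sum_{j=1}^p\tilde a_j\tilde\mu_j+\sum_{j>l}(\tilde a_l-\tilde a_j)\tilde\mu_j+\sum_{i=1}^m(\tilde a_l-\lambda_i)\Big)=G_l .
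\]
Since $\sum_ib_i=\Lambda+q>q$, the second case of \eqref{general} applies, and $n$ can be dropped from the minimum. This proves \eqref{graph1}. If $q\le\Lambda$, the index $r$ is the same as for the range, which gives the first line of \eqref{graph2}. Subtracted from $\Lambda+q$, the condition in the second line becomes
\[
\Lambda+\sum_{j>l}\tilde a_j\tilde\mu_j<q\le\Lambda+\sum_{j\ge l}\tilde a_j\tilde\mu_j .
\]
The left side is the sum of the $b_i$ smaller than $\tilde a_l$, and the right side is the sum of those not exceeding $\tilde a_l$. Hence $b_r=\tilde a_l$, and the dimension is $G_l$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWX}
A.~Ayache, D.~Wu and Y.~Xiao, Joint continuity of the local times of fractional Brownian sheets, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{44} (2008), 727--748.

\bibitem{AyacheXiao}
A.~Ayache and Y.~Xiao, Asymptotic properties and Hausdorff dimensions of fractional Brownian sheets, \emph{J. Fourier Anal. Appl.} \textbf{11} (2005), 407--439.

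\bibitem{BMS}
H.~Bierm\'e, M.~M.~Meerschaert and H.-P.~Scheffler, Operator scaling stable random fields, \emph{Stochastic Process. Appl.} \textbf{117} (2007), 312--332.

\bibitem{Falconer88}
K.~J.~Falconer, The Hausdorff dimension of self-affine fractals, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{103} (1988), 339--350.

\bibitem{Falconer}
K.~J.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{KernSoenmez}
P.~Kern and E.~S\"onmez, On the carrying dimension of occupation measures for self-affine random fields, arXiv:1705.05676.

\bibitem{Kono}
N.~K\^ono, Hausdorff dimension of sample paths for self-similar processes, in \emph{Dependence in Probability and Statistics}, Birkh\"auser, 1986, 109--117.

\bibitem{LiWangXiao}
Y.~Li, W.~Wang and Y.~Xiao, Exact moduli of continuity for operator-scaling Gaussian random fields, \emph{Bernoulli} \textbf{21} (2015), 930--956.

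\bibitem{LiXiao}
Y.~Li and Y.~Xiao, Multivariate operator-self-similar random fields, \emph{Stochastic Process. Appl.} \textbf{121} (2011), 1178--1200.

\bibitem{LinXiao}
H.~Lin and Y.~Xiao, Dimension properties of the sample paths of self-similar processes, \emph{Acta Math. Sinica (N.S.)} \textbf{10} (1994), 289--300.

\bibitem{MasonXiao}
J.~D.~Mason and Y.~Xiao, Sample path properties of operator-self-similar Gaussian random fields, \emph{Theory Probab. Appl.} \textbf{46} (2002), 58--78.

\bibitem{RevuzYor}
D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{Soenmez1}
E.~S\"onmez, The Hausdorff dimension of multivariate operator-self-similar Gaussian random fields, arXiv:1511.09311.

\bibitem{Soenmez2}
E.~S\"onmez, Fractal behavior of multivariate operator-self-similar stable random fields, arXiv:1602.01282.

\bibitem{Xiao}
Y.~Xiao, Dimension results for Gaussian vector fields and index-$\alpha$ stable fields, \emph{Ann. Probab.} \textbf{23} (1995), 273--291.

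\bibitem{Zaehle}
U.~Z\"ahle, Self-similar random measures III. Self-similar random processes, \emph{Math. Nachr.} \textbf{151} (1991), 121--148.

\end{thebibliography}

\end{document}
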